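# Open Toda chains with Morse and Inozemtsev boundaries: eigenfunctions and spectral resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belousov, Derkachov and Khoroshkin proved a Gauss–Givental formula for the eigenfunctions of the $BC_n$ Toda chain, for couplings without bound states. We extend the formula to the two-parameter Inozemtsev boundary, as proposed by Gerasimov, Lebedev and Oblezin. For both chains we prove that the integrals give all joint eigenfunctions in a natural growth class. We then prove the Plancherel theorem for both chains, including the attractive couplings, where bound channels appear. The spectral measure is explicit, and every real polynomial in the Hamiltonians is essentially self-adjoint.

## 1. Introduction

The $BC_n$ Toda chain has the Morse boundary potential $2\alpha e^{-x_1}+\beta^2e^{-2x_1}$, with $\beta>0$. Put $b=\frac12+\alpha/\beta$; this parameter is called $g$ in [1, 2]. After a translation the Hamiltonian is
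$$
H^M=-\sum_{j=1}^n\partial_{x_j}^2+2\sum_{j=1}^{n-1}e^{x_j-x_{j+1}}+(b-\tfrac12)e^{-x_1}+\tfrac14e^{-2x_1}. \tag{1}
$$
Inozemtsev's chain [3, 4] is a two-parameter deformation of the $D_n$ chain. On $r>0$, $z_j\in\mathbb R$, its Hamiltonian is
$$
\begin{aligned}
H^I={}&-\partial_r^2-\sum_{j=2}^n\partial_{z_j}^2+e^{-z_2}\cosh r+2\sum_{j=2}^{n-1}e^{z_j-z_{j+1}}\\
&+\frac{(a+b-1)^2-\frac14}{4\sinh^2(r/2)}-\frac{(a-b)^2-\frac14}{4\cosh^2(r/2)} .
\end{aligned}\tag{2}
$$

### Previous results

* For $b>0$ and real momenta, Belousov, Derkachov and Khoroshkin [1] proved the Gauss–Givental formula for the joint eigenfunctions of (1). In [2], still for $b>0$, they proved Weyl symmetry, analyticity in the momenta, and the first formula in (7) below. They also derived orthogonality and completeness by an argument that they describe as heuristic.
* Van Diejen and Emsiz [5] constructed an eigenfunction of (1) from Harish-Chandra series and showed that it is entire in all parameters. For $b>0$ it is identified with the integral in [2].
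* Gerasimov, Lebedev and Oblezin [6] proposed kernels relating (1) and (2), and conjectured the resulting formulas for joint eigenfunctions. They checked the intertwining for the quadratic Hamiltonians. They left open the higher Hamiltonians, orthogonality and completeness.
* For the couplings attached to the classical Lie groups, integral formulas are in [7]. Completeness in those cases is part of the Whittaker–Plancherel theorem [8].

### What is new

1. A Gauss–Givental formula for the joint eigenfunctions of **all** Hamiltonians of the Inozemtsev chain (Theorem 1(ii)).
2. A multiplicity-one theorem for both chains, for complex couplings and all complex spectral parameters (Theorem 1(iii)).
3. The Plancherel theorem for (1) for **every real $b$**, and for (2) for **every pair of real coupling constants allowed by Hardy's inequality** (Theorem 2). For (1) with $b>0$, this proves the heuristic formulas of [2]. For $b<0$ the scattering states are incomplete, and we find the missing channels and their weights.

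Theorem 1(i) is essentially an analytic continuation of results in [1, 2], with added bounds. We include its proof because the same induction treats both chains.

Up to gauge factors and changes of variables, our kernels are those of [6]. The matrix identity in Lemma 4 follows the method of Pasquier and Gaudin [9]. Gustafson's integrals were used to prove completeness for spin chains in [10]. For $n=1$, the link between the Jacobi transform and Wilson's weight is due to Koornwinder [11].

## 2. Definitions and results

For a vector $x$ write $\underline x=\sum x_j$ and $\|x\|=\sum|x_j|$. Let $x'$ be $x$ with its first entry deleted. We write $\Gamma(a\pm\xi)=\Gamma(a+\xi)\Gamma(a-\xi)$, and similarly for several signs. Put
$$
X=X_n=\mathbb R^n,\qquad Y=[0,\infty)\times\mathbb R^{n-1},\qquad d\nu_c=\rho_c(z_1)\,dz,\quad \rho_c(z_1)=\frac{(1-e^{-z_1})^{c-1}}{\Gamma(c)} .
$$
For $\operatorname{Re}c\le0$, integrals against $\nu_c$ are defined by analytic continuation in $c$; see Section 4. Smooth functions on $Y$ are smooth up to the boundary. In particular, elements of $C_c^\infty(Y)$ need not vanish at $z_1=0$.

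### Hamiltonians

Define
$$
(A(u),B(u))=(1,0)\,L_n(u)\cdots L_1(u),\qquad L_j(u)=\begin{pmatrix}u+\partial_j&e^{-x_j}\\ e^{x_j}&0\end{pmatrix},
$$
$$
\mathcal H^M(u)=(-1)^n\Big(A(u)A(-u)-(b-\tfrac12)[B(-u),A(u)]-\tfrac14B(u)B(-u)\Big). \tag{3}
$$
This is Sklyanin's generating function [12]. In the notation of [1], with $\beta=\frac12$, one has $\mathbb B_n(iu)=i(u-\frac12)\mathcal H^M(u)$.

On $Y$, with coordinates $z$, put
$$
\hat B(u)=(u+a)B(u)-e^{-z_1}A(u),\qquad \hat A(u)=A(u)+\tfrac12\hat B(u).
$$
Define $\mathcal H^I(u)$ by (3) with $\hat A,\hat B$ in place of $A,B$.

By Lemma 3, both generating functions have the form $u^{2n}+\sum_{k=1}^nH_ku^{2n-2k}$. In the Morse case $H_1$ is (1). In the Inozemtsev case $H_1$ becomes (2) when one sets $z_1=2\log\cosh(r/2)$ and multiplies functions by $\tanh^{a+b-1/2}(r/2)$.

A *joint eigenfunction with parameter* $\xi\in\mathbb C^n$ is a solution of
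$$
\mathcal H(u)\psi=\prod_{k=1}^n(u^2-\xi_k^2)\,\psi\qquad\text{for all }u .
$$

### Kernels

For $z,x\in\mathbb R^n$ let
$$
Q_a(z,x)=\exp\Big(a(\underline z-\underline x)-\sum_{j=1}^ne^{z_j-x_j}-\sum_{j=1}^{n-1}e^{x_j-z_{j+1}}\Big).
$$
For $x\in\mathbb R^{n-1}$, let $\Lambda_a(z,x)$ be the same expression without the term $e^{z_n-x_n}$. Kernels act by integration over their second argument.

Let $E(x)=\exp(\frac12e^{-x_1})$, with $E=1$ when there are no variables. For $z\in Y$ put
$$
K_a(z,x)=Q_a(z,x)E(x),\qquad K_a^-(z,x)=\Lambda_a(z,x)E(x).
$$
The $GL_n$ Whittaker function is defined by $\Phi_s=\Lambda_{-s_1}\Phi_{s'}$ and $\Phi_\emptyset=1$. Our test functions are
$$
f_s=E^{-1}\Phi_s\ \text{ on }X,\qquad h_s=\Phi_s|_Y .
$$
For vectors $\xi$ and $s$ of any lengths, put
$$
M^b_\xi(s)=\frac{\prod_{j,k}\Gamma(s_j\pm\xi_k)}{\prod_{i<j}\Gamma(s_i+s_j)\prod_j\Gamma(b+s_j)},\qquad M^{a,b}_\xi(s)=\frac{M^b_\xi(s)}{\prod_j\Gamma(a+s_j)} .
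$$

### Growth classes

For a finite real sequence $t$, put $t_0=0$ and $\omega(t)=\sum_{j\ge1}(t_{j-1}-t_j)_+$. For $\kappa\in\mathbb R$, let $\mathcal S_\kappa(X)$ and $\mathcal S_\kappa(Y)$ consist of the smooth functions such that
$$
|\partial^m\phi(x)|\le C_{m,\varepsilon,q}\exp\big(\kappa\underline x+\varepsilon\|x\|-q\,\omega(x)\big) \tag{4}
$$
for all multi-indices $m$ and all $\varepsilon,q>0$. These functions grow at most exponentially in the chamber $0\le x_1\le\dots\le x_n$ and decay faster than any exponential in the distance from it. Put $\kappa(\xi)=\max_k|\operatorname{Re}\xi_k|$.

**Theorem 1.**

(i) *For all $b\in\mathbb C$ and $\xi\in\mathbb C^n$, the recursion*
$$
\Psi^b_\xi(x)=\int_YK_{\xi_1}(z,x)\,\big(K^-_{\xi_1}\Psi^b_{\xi'}\big)(z)\,d\nu_{b+\xi_1}(z),\qquad\Psi^b_\emptyset=1, \tag{5}
$$
*defines a joint eigenfunction of $\mathcal H^M$ with parameter $\xi$. It is entire in $(b,\xi)$.*

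(ii) *For $\operatorname{Re}(a+b)>0$ and $\operatorname{Re}a>\kappa(\xi)$, the absolutely convergent integral*
$$
F^{a,b}_\xi(z)=\frac{\Gamma(a+b)}{\prod_k\Gamma(a\pm\xi_k)}\int_XK_a(z,x)\Psi^b_\xi(x)\,dx \tag{6}
$$
*is a joint eigenfunction of $\mathcal H^I$ with parameter $\xi$. It extends holomorphically, as a joint eigenfunction, to all $(a,b,\xi)$ with $\operatorname{Re}(a+b)>0$.*

(iii) *Both functions lie in $\mathcal S_\kappa$ for every $\kappa>\kappa(\xi)$. For $\operatorname{Re}s_j>\kappa(\xi)$,*
$$
\int_X\Psi^b_\xi f_s\,dx=M^b_\xi(s),\qquad\int_YF^{a,b}_\xi h_s\,d\nu_{a+b}=M^{a,b}_\xi(s). \tag{7}
$$
*Every joint eigenfunction with parameter $\xi$ in $\bigcup_\kappa\mathcal S_\kappa$ is a constant multiple of $\Psi^b_\xi$, respectively of $F^{a,b}_\xi$. Both functions are invariant under signed permutations of $\xi$, and $F^{a,b}_\xi=F^{b,a}_\xi$.*

For $b>0$ and $\xi_j=-i\lambda_{n+1-j}$ with $\lambda$ real, formula (5) is Theorem 1 of [1]. The variable $e^{z_1}$ there is our $e^{z_1}-\frac12$. For $n=1$,
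$$
\Psi_\xi^b(x)=e^{x/2}W_{\frac12-b,\xi}(e^{-x}),\qquad F_\xi^{a,b}(z)=e^{az}\,{}_2F_1(a+\xi,a-\xi;a+b;1-e^z).
$$

### Spectral measure

We treat two cases together.

* **Morse.** Let $b\in\mathbb R$. Put $(\Omega,\nu,\psi_\xi)=(X,dx,\Psi^b_\xi)$, $V=1$ and $C_0=1$.
* **Inozemtsev.** Let $a+b>0$, with either $a\ge b$ real or $a=\bar b\notin\mathbb R$. Put $(\Omega,\nu,\psi_\xi)=(Y,\nu_{a+b},F^{a,b}_\xi)$, $V(\xi)=\Gamma(a\pm\xi)$ and $C_0=1/\Gamma(a+b)$.

The second case covers every real coefficient of $\cosh^{-2}(r/2)$ in (2), and every coefficient $\ge-\frac1{16}$ of $\sinh^{-2}(r/2)$. Below this Hardy threshold, (2) is unbounded below. The boundary behaviour of the functions we use in (2) is $r^{a+b-1/2}$.

Let $\Sigma$ consist of $i[0,\infty)$ and, if $b<0$, the positive numbers among $\eta_k=-b-k$, $k=0,1,\dots$. Define a positive measure $\mu_1$ on $\Sigma$ by
$$
\int G\,d\mu_1=\frac1{2\pi}\int_0^\infty (GV)(i\lambda)\frac{\Gamma(b\pm i\lambda)}{\Gamma(\pm2i\lambda)}\,d\lambda+\sum_{\eta_k>0}\frac{2\eta_k\,(GV)(\eta_k)}{k!\,\Gamma(2\eta_k+k+1)} . \tag{8}
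$$
On $\Sigma^n$ put
$$
d\mu=\frac{C_0}{n!}\,\Delta(\xi)\prod_jd\mu_1(\xi_j),
$$
where
$$
\Delta(\xi)=\prod_{j<k}\frac1{\Gamma(\pm\xi_j\pm\xi_k)}=\prod_{j<k}\frac{(\xi_j^2-\xi_k^2)(\sin^2\pi\xi_j-\sin^2\pi\xi_k)}{\pi^2}. \tag{9}
$$
Each factor is nonnegative on $\Sigma^n$. A factor vanishes when both its arguments are atoms, because $\sin^2\pi\eta_k$ does not depend on $k$. Since $\eta_k\le-b<a$ in the Inozemtsev case, formula (6) applies on all of $\Sigma^n$.

**Theorem 2.** *In both cases the transform*
$$
(U\phi)(\xi)=\int_\Omega\phi\,\psi_\xi\,d\nu,\qquad\phi\in C_c^\infty(\Omega),
$$
*extends to a unitary map from $L^2(\Omega,\nu)$ onto the space $L^2_{\rm sym}(\Sigma^n,\mu)$ of symmetric functions.*

*The operators $H_k$ commute. For every real polynomial $p$, the operator $p(H_1,\dots,H_n)$ is essentially self-adjoint on $C_c^\infty(\Omega)$. The map $U$ carries its closure to multiplication by $p(\mathsf e_1,\dots,\mathsf e_n)$, where $\mathsf e_k$ is the $k$-th elementary symmetric function of $-\xi_1^2,\dots,-\xi_n^2$.*

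The following is immediate from (8) and (9).

**Corollary.** *For $b<0$ there are exactly $\lceil-b\rceil$ bound channels, and exactly one spectral parameter is discrete in each. For $n\ge2$ the spectrum of $H_1$ is purely absolutely continuous. It is $[-b^2,\infty)$ if $b<0$, and $[0,\infty)$ otherwise.*

## 3. Results quoted from the literature

The definition of $\Phi_s$ gives $|\Phi_s|\le\Phi_{\operatorname{Re}s}$. It also shows that $\Phi_s(x)$ is entire in $s$, and positive and convex for real $s$. With $\mathbf 1=(1,\dots,1)$,
$$
\Phi_s(x+t\mathbf 1)=e^{-t\underline s}\,\Phi_s(x),\qquad\Phi_{s+t\mathbf 1}(x)=e^{-t\underline x}\,\Phi_s(x).
$$
We use five published facts.

**(F1) Yang–Baxter relations** (see [1, §1.1], [12]). One has $[A(u),A(v)]=[B(u),B(v)]=0$ and
$$
(u-v)[A(u),B(v)]=B(u)A(v)-B(v)A(u).
$$

**(F2) Baxter operator** [13]. The function $\Phi_s$ is symmetric in $s$, and
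$$
Q_a\Phi_s=\prod_j\Gamma(a+s_j)\,\Phi_s,\qquad Q_a^T\Phi_s=\prod_j\Gamma(a-s_j)\,\Phi_s,
$$
whenever the arguments of the gamma functions have positive real parts. Here $T$ denotes the transpose. The two formulas are equivalent under $x^*=(-x_n,\dots,-x_1)$, since $Q_a(z,x)=Q_a(x^*,z^*)$ and $\Phi_s(x^*)=\Phi_{-s}(x)$.

**(F3) Stade's identity** ([14]; see [15] for this form). For $s_j,t_k>0$,
$$
\int_X\exp(-e^{-x_1})\,\Phi_s\Phi_t\,dx=\prod_{j,k}\Gamma(s_j+t_k).
$$

**(F4) The $GL_n$ Plancherel theorem** [8, 16]. The map $\mathcal W\phi(\gamma)=\int\phi\,\Phi_{i\gamma}\,dx$ extends from $C_c^\infty(\mathbb R^n)$ to an isometry of $L^2(\mathbb R^n)$ into $L^2(\mathbb R^n,\mathfrak s(\gamma)d\gamma)$, where
$$
\mathfrak s(\gamma)=\frac1{(2\pi)^nn!}\prod_{j\ne k}\frac1{\Gamma(i\gamma_j-i\gamma_k)}.
$$

**(F5) Gustafson's integral** [17, §9]. If $\operatorname{Re}\alpha_l>0$ for $1\le l\le 2n+2$, then
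$$
\frac1{(2\pi)^nn!}\int_{[0,\infty)^n}\Delta(i\lambda)\prod_{j=1}^n\frac{\prod_l\Gamma(\alpha_l\pm i\lambda_j)}{\Gamma(\pm2i\lambda_j)}\,d\lambda=\frac{\prod_{l<m}\Gamma(\alpha_l+\alpha_m)}{\Gamma(\sum_l\alpha_l)} .
$$
The same formula holds with $2n+1$ parameters and no denominator on the right. To see this, divide by $\Gamma(\alpha_{2n+2})^{2n}$ and let $\alpha_{2n+2}\to+\infty$. Dominated convergence applies because $|\Gamma(\alpha+i\lambda)|\le\Gamma(\alpha)$ for $\alpha>0$ and the limiting integrand decays exponentially.

## 4. Estimates and injectivity

We first define $\nu_c$ for all $c\in\mathbb C$. Let $\chi(z_1)$ be a compactly supported smooth function equal to $1$ near $0$. Since $\partial\rho_{c+1}=e^{-z_1}\rho_c$, for $\operatorname{Re}c>0$ we have
$$
\int_0^\infty G\rho_c\,dz_1=\int_0^\infty(1-\chi)G\rho_c\,dz_1+\int_0^\infty\big[(-\partial\circ e^{z_1})^m(\chi G)\big]\rho_{c+m}\,dz_1 .
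$$
If all derivatives of $G$ are integrable, this continues the integral to an entire function of $c$. For $\operatorname{Re}c+m\ge1$, and locally uniformly in $c$,
$$
\Big|\int_0^\infty G\rho_c\,dz_1\Big|\le C\sum_{k\le m}\int_0^\infty|\partial^kG|\,dz_1 . \tag{10}
$$

**Lemma 1.**

(a) *The operators $A,B,\hat A,\hat B$ preserve $\mathcal S_\kappa$. Every $\phi\in\mathcal S_\kappa$ is $O(e^{(\kappa+\varepsilon)\|x\|})$ for all $\varepsilon>0$.*

(b) *The following maps are well defined:*

* $K_a:\mathcal S_\kappa(X_n)\to\mathcal S_\kappa(Y)$, *if* $\operatorname{Re}a>\kappa$;
* $K_a^-:\mathcal S_\kappa(X_{n-1})\to\mathcal S_\kappa(Y)$, *if* $\operatorname{Re}a<\kappa$;
* $F\mapsto\int_YK_a(z,\cdot)F(z)\,d\nu_c(z)$, *from $\mathcal S_\kappa(Y)$ to $\mathcal S_\kappa(X_n)$, if $\operatorname{Re}a>-\kappa$ and $c\in\mathbb C$.*

*The bounds are locally uniform in the parameters, and one may differentiate under the integrals. For fixed $x$, the function $K_a(\cdot,x)$ lies in every $\mathcal S_\kappa(Y)$.*

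(c) *If $\sigma<\min_j\operatorname{Re}s_j$, then $f_s\in\mathcal S_{-\sigma}(X)$, $h_s\in\mathcal S_{-\sigma}(Y)$, and $|\Phi_s(x)|\le Ce^{-\sigma\underline x+C\omega(x)}$.*

*Proof.* (a) The coefficients of these operators are polynomials in $e^{-x_1}$ and the $e^{x_j-x_{j+1}}$, each of which is at most $e^{\omega(x)}$. Also $x_j\ge-\omega(x)$, so $\underline x\le\|x\|\le\underline x+2n\,\omega(x)$.

(b) Let $t=(z_1,x_1,z_2,x_2,\dots)$ be the interlaced sequence. Deleting entries does not increase $\omega$, so $\omega(x),\omega(z)\le\omega(t)$. Let $\omega_0$ denote $\omega$ without its first summand. It has the same property.

Every derivative of $K_a$ or $K^-_a$ is the kernel times a polynomial in the quantities $e^{t_{j-1}-t_j}$. The first of these is $e^{-z_1}\le1$. Each of the others occurs in the exponent with a coefficient at most $-\frac12$, because $e^{z_1}-\frac12\ge\frac12e^{z_1}$. Hence, for every $q$, each derivative of either kernel is
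$$
O\big(\exp(\operatorname{Re}a\,(\underline z-\underline x)-q\,\omega(t))\big). \tag{11}
$$
The identity $y=|y|-2(-y)_+$ gives
$$
\underline x-\underline z\ge\|x-z\|-2\omega_0(t)\qquad(x\in\mathbb R^n), \tag{12}
$$
$$
\underline z-\underline x\ge z_1+\|z'-x\|-2\omega_0(t)\qquad(x\in\mathbb R^{n-1}). \tag{13}
$$

For the first two maps, the integrand and its derivatives are bounded by
$$
C\exp\big(\kappa\underline z+(\operatorname{Re}a-\kappa)(\underline z-\underline x)+\varepsilon\|x\|-q\,\omega(t)\big).
$$
Apply (12) or (13), with $\varepsilon$ small, and use $\|x\|\le\|z\|+\|x-z\|$ or $\|x\|\le\|z\|+\|z'-x\|$. Integration over $x$ then gives (4).

For the third map, the integrand and all its derivatives are bounded by
$$
C\exp\big(\kappa\underline x-(\operatorname{Re}a+\kappa)(\underline x-\underline z)+\varepsilon\|z\|-q\,\omega(t)\big).
$$
Now use (10) and (12) in the same way. The last assertion of (b) follows from (11), since $-\omega(t)\le z_j\le x_j+\omega(t)$.

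(c) Put $\delta_j=\operatorname{Re}s_j-\sigma>0$. We claim that on all of $\mathbb R^n$,
$$
|\partial^m\Phi_s(z)|\le C_{m,q}\exp\big(-\sigma\underline z-\underline\delta\,z_1-q\,\omega_0(z)\big).
$$
This is clear for $n=1$. By induction, each $z$-derivative of $\Lambda_{-s_1}(z,x)\Phi_{s'}(x)$ is bounded by
$$
C\exp\big(-\sigma\underline z-\delta_1(\underline z-\underline x)-\underline{\delta'}\,x_1-q\,\omega_0(t)\big).
$$
Use (13) and $x_1\ge z_1-\omega_0(t)$, and integrate over $x$. This proves the claim, which implies all three assertions. ∎

**Lemma 2.** *Let $G$ be measurable on $\mathbb R^n$.*

(a) *Let $a$ be real. If $Q_a|G|<\infty$ and $Q_aG=0$ almost everywhere on $Y$, then $G=0$ almost everywhere.*

(b) *If $G\Phi_s\in L^1$ and $\int G\Phi_s\,dx=0$ for all $s\in(\sigma_0,\infty)^n$, then $G=0$ almost everywhere.*

*Proof.* (a) Absorb $e^{-a\underline x}$ into $G$ and integrate over $x_n,\dots,x_1$ in turn. The $x_j$ integration is a Laplace transform from the variable $e^{-x_j}$ to the variable $e^{z_j}$. For $j>1$ it is followed by multiplication by the positive function $\exp(-e^{x_{j-1}-z_j})$. By Tonelli's theorem each step converges absolutely almost everywhere. A Laplace transform is determined by its values on a half-line, so each step is injective.

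(b) By convexity and $|\Phi_s|\le\Phi_{\operatorname{Re}s}$, the integral is holomorphic for $\operatorname{Re}s_j>\sigma_0$. It therefore vanishes there. Replacing $G$ by $Ge^{-\sigma\underline x}$ with $\sigma>\sigma_0$, we may assume that $G\in L^1(\Phi_0dx)$ and $\mathcal WG=0$.

Let $Q=Q_1$. By (F2), $Q\Phi_0=Q^T\Phi_0=\Phi_0$. So $Q$ and $Q^T$ are bounded on $L^1(\Phi_0dx)$, and on $L^2$ by Schur's test.

Take a real $\phi\in C_c^\infty$ and set $\psi=Q^{2n}\phi$. Then $\psi\in L^2\cap L^1(\Phi_0dx)$, $|\psi|\le C\Phi_0$, and
$$
\mathcal W\psi(\gamma)=\prod_j\Gamma(1-i\gamma_j)^{2n}\,\mathcal W\phi(\gamma).
$$
On $L^2\cap L^1(\Phi_0dx)$ the integral $\mathcal W$ agrees with the isometry of (F4), by approximation in both norms. Up to polynomial factors, $\mathcal W\psi=O(e^{-\pi n\|\gamma\|})$ and $\mathfrak s=O(e^{\pi(n-1)\|\gamma\|})$. Thus $\mathcal W\psi\in L^1(\mathfrak s\,d\gamma)$.

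Choose $G_k\in C_c^\infty$ tending to $G$ in $L^1(\Phi_0dx)$. Then $\mathcal WG_k\to0$ uniformly, and (F4) gives
$$
\int G\psi\,dx=\lim_k\int\mathcal WG_k\,\overline{\mathcal W\psi}\;\mathfrak s\,d\gamma=0 .
$$
Since $\phi$ was arbitrary, $(Q^T)^{2n}G=0$. By (a) and the reflection $x\mapsto x^*$, the operator $Q^T$ is injective on $L^1(\Phi_0dx)$. Hence $G=0$. ∎

## 5. The Hamiltonians and their intertwiners

Write $A_\pm=A(\pm u)$ and $B_\pm=B(\pm u)$. Put
$$
P=A_+A_-,\qquad R=B_+B_-,\qquad N=[B_-,A_+],\qquad S=\tfrac12(A_+B_-+B_+A_-).
$$
By (F1), $2uN=B_-A_+-B_+A_-$. Hence $N$ is even in $u$, that is, $N=[B_+,A_-]$. It follows that
$$
\begin{aligned}
A_+B_-&=S+(u-\tfrac12)N,&\qquad B_+A_-&=S-(u-\tfrac12)N,\\
B_-A_+&=S+(u+\tfrac12)N,& A_-B_+&=S-(u+\tfrac12)N .
\end{aligned}\tag{14}
$$
In particular $P,R,N,S$ are all even in $u$.

Transposition replaces $\partial_j$ by $-\partial_j$ in each $L_j$. This gives
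$$
A(u)^T=(-1)^nA(-u),\qquad B(u)^T=(-1)^{n-1}B(-u). \tag{15}
$$
Thus $P,R,N$ are symmetric and $S$ is antisymmetric.

A prime on one of these operators denotes the same operator for the particles $2,\dots,n$. For $n=1$ this means $A'=1$ and $B'=0$.

**Lemma 3.** *Put $Z=e^{z_1}-\frac12$ and $\ell=\partial_1^2-e^{-z_1}(\partial_1-a)(\partial_1-b)$. Then*
$$
\begin{aligned}
(-1)^n\mathcal H^I(u)={}&P'(\ell-u^2)+S'[\ell,Z]+R'(Z^2-\tfrac14)\\
&+N'\Big((2u^2-\tfrac12)Z+(a-\tfrac12)(b-\tfrac12)\Big).
\end{aligned}\tag{16}
$$
*Both $\mathcal H^M$ and $\mathcal H^I$ are even and monic of degree $2n$, with $H_1$ as described in Section 2. They are symmetric for the bilinear pairing of $\mathcal S_\kappa$ with $\mathcal S_{\kappa'}$ whenever $\kappa+\kappa'<0$. The measure is $dx$ for $\mathcal H^M$, and $\nu_c$ with $c=a+b$, $\operatorname{Re}c>0$, for $\mathcal H^I$.*

*Proof.* We have $A=A'(u+\partial_1)+B'e^{z_1}$ and $B=A'e^{-z_1}$, where $A'$ and $B'$ are evaluated at $u$. Put
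$$
D=e^{-z_1}(\partial_1-a),\qquad\theta=a+ZD=\partial_1-\tfrac12D .
$$
Then $[D,Z]=1$, $\ \ell=\theta^2+(b-\frac12)D-\frac14D^2$, and
$$
\hat A=(u+\theta)A'+ZB',\qquad\hat B=-DA'-B'.
$$
The primed operators commute with $D$ and $Z$. Applying (14) to them gives
$$
\begin{aligned}
\hat A_+\hat A_-&=P'(\theta^2-u^2)+S'(\theta Z+Z\theta)+(2u^2-\tfrac12)N'Z+R'Z^2,\\
[\hat B_-,\hat A_+]&=-P'D-S'-(a-\tfrac12)N',\\
\hat B_+\hat B_-&=P'D^2+2S'D+R'.
\end{aligned}
$$
Since $[\ell,Z]=\theta Z+Z\theta+b-\frac12-\frac12D$, this proves (16).

The product defining $A$ and $B$ gives
$$
(-1)^nP=u^{2n}+u^{2n-2}\Big(-\sum\partial_j^2+2\sum e^{x_j-x_{j+1}}\Big)+\cdots,
$$
$$
(-1)^{n-1}N=u^{2n-2}e^{-x_1}+\cdots,\qquad(-1)^{n-1}R=u^{2n-2}e^{-2x_1}+\cdots,\qquad\deg_u S\le2n-2 .
$$
So in the Morse case $H_1$ is (1). In the Inozemtsev case,
$$
H_1=-\ell-\sum_{j\ge2}\partial_j^2+2Ze^{-z_2}+2\sum_{j=2}^{n-1}e^{z_j-z_{j+1}},
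$$
and
$$
\ell=\rho_c^{-1}\,\partial_1\circ(1-e^{-z_1})\rho_c\,\partial_1-ab\,e^{-z_1}. \tag{17}
$$
Set $z_1=2\log\cosh(r/2)$ and $w=\tanh^{c-1/2}(r/2)$. Then $2Z=\cosh r$ and
$$
-w\,\ell\,w^{-1}=-\partial_r^2+\frac{\partial_r^2w}{w}+\frac{ab}{\cosh^2(r/2)},
$$
which gives (2).

The operator $\mathcal H^M$ is symmetric on $C_c^\infty(X)$ because $P,N,R$ are. By (17), $\ell$ is symmetric on $C_c^\infty[0,\infty)$ for the weight $\rho_c$: the boundary term contains $(1-e^{-z_1})^c$ and vanishes. So $[\ell,Z]$ is antisymmetric, as is $S'$, and every term of (16) is symmetric.

For general functions, multiply by cutoffs $\chi(x/k)$ and let $k\to\infty$. The bounds (4) hold uniformly in $k$, so dominated convergence applies by Lemma 1(a). ∎

**Lemma 4.** *On the spaces of Lemma 1(b),*
$$
\mathcal H^I(u)K_a=K_a\mathcal H^M(u),\qquad\mathcal H^I(u)K_a^-=(u^2-a^2)K_a^-\mathcal H^M_{n-1}(u), \tag{18}
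$$
*where $\mathcal H^M_{n-1}$ refers to $n-1$ particles. Also, with $e_1=(1,0,\dots,0)$,*
$$
A(u)\Phi_s=\prod_j(u-s_j)\,\Phi_s,\qquad B(s_1)\Phi_s=\Phi_{s+e_1}. \tag{19}
$$

*Proof.* Put $v=u+a$ and $e^{x_0}=e^{-z_{n+1}}=0$. The operators $A,B$ are of order at most one in each variable. The kernel $Q_a(z,x)$ is a product of functions of the separate $z_j$ for fixed $x$, and vice versa.

So applying $(A,B)$ in $z$ multiplies $Q_a$ by $(1,0)L^z_n\cdots L^z_1$, and applying $(A^T,B^T)$ in $x$ multiplies it by $(1,0)L^x_n\cdots L^x_1$. Here
$$
L^z_j=\begin{pmatrix}v-e^{z_j-x_j}+e^{x_{j-1}-z_j}&e^{-z_j}\\e^{z_j}&0\end{pmatrix},\qquad
L^x_j=\begin{pmatrix}v-e^{z_j-x_j}+e^{x_j-z_{j+1}}&e^{-x_j}\\e^{x_j}&0\end{pmatrix}.
$$
Direct multiplication shows that
$$
T_jL^x_j=\begin{pmatrix}v-e^{z_j-x_j}&e^{-x_j}\\e^{z_j}&-1\end{pmatrix}=L^z_jT_{j-1},\qquad
T_j=\begin{pmatrix}1&-e^{-z_{j+1}}\\-e^{x_j}&v+e^{x_j-z_{j+1}}\end{pmatrix}.
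$$
Since $(1,0)T_n=(1,0)$, we obtain
$$
(1,0)L^x_n\cdots L^x_1=(1,0)L^z_n\cdots L^z_1T_0 .
$$
As $(A,B)T_0=(A,vB-e^{-z_1}A)$ for these scalar multipliers, this says that $Q_aA=AQ_a$ and $Q_aB=\hat BQ_a$.

For $\Lambda_a$, set $e^{-x_n}=0$ in $L^z_n$. Then $(1,0)L^z_nT_{n-1}=(v,0)$, so $A\Lambda_a=v\Lambda_aA$ and $\hat B\Lambda_a=v\Lambda_aB$. The first of these gives the first formula in (19).

Next, $EAE^{-1}=A+\frac12B$ and $EBE^{-1}=B$. Therefore
$$
\hat AK_a=K_aA,\quad\hat BK_a=K_aB,\qquad\hat AK^-_a=vK^-_aA,\quad\hat BK^-_a=vK^-_aB .
$$
The integrations by parts are justified by the exponential decay established in Lemma 1. Substitution in (3) gives (18).

Finally, take $v=0$ for the kernel $\Lambda_a$, with $n\ge2$. Then
$$
(1,0)L^z_n=e^{x_{n-1}-z_n}(1,e^{-x_{n-1}}),\qquad(1,e^{-x_j})L^z_j=e^{-z_j}(e^{x_{j-1}},1)\quad(j<n).
$$
So $(1,0)L_n^z\cdots L^z_1=(0,e^{\underline x-\underline z})$, which means $B(-a)\Lambda_a=\Lambda_{a-1}$. This also holds for $n=1$, and it gives the second formula in (19). ∎

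**Lemma 5.** *For real $s$ with sufficiently large entries,*
$$
K_af_s=\prod_j\Gamma(a+s_j)\,h_s,\qquad\mathcal H^I(s_1)h_s=(a+s_1)(b+s_1)\prod_{j>1}(s_1+s_j)\,h_{s+e_1}. \tag{20}
$$

*Proof.* The first formula is (F2). By (3) and (14),
$$
(-1)^nE\,\mathcal H^M(u)E^{-1}=P+S-(b-\tfrac12)N=(A_-+B_-)A_+-(u+b)N .
$$
Set $u=s_1$. By (19), $A_+\Phi_s=0$, and so
$$
2s_1N\Phi_s=-B_+A_-\Phi_s=(-1)^{n-1}\,2s_1\prod_{j>1}(s_1+s_j)\,\Phi_{s+e_1}.
$$
Hence $\mathcal H^M(s_1)f_s=(b+s_1)\prod_{j>1}(s_1+s_j)\,f_{s+e_1}$. Apply $K_a$, and use (18) and the first formula. ∎

## 6. Proof of Theorem 1

The next lemma computes the Whittaker transform of an arbitrary joint eigenfunction on $Y$. It supplies both uniqueness and all normalizing constants.

**Lemma 6.** *Let $c=a+b$ with $\operatorname{Re}c>0$. Let $F\in\mathcal S_\kappa(Y)$ be a joint eigenfunction of $\mathcal H^I$ with parameter $\xi$. There is a constant $\gamma$ such that, for all real $s$ with large entries,*
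$$
J(s):=\int_YFh_s\,d\nu_c=\gamma\,M^{a,b}_\xi(s),\qquad J_0(s'):=\int_{\mathbb R^{n-1}}F(0,z')\Phi_{s'}(z')\,dz'=\gamma\,M^{a,b}_\xi(s').
$$

*Proof.* By Lemma 3 and (20),
$$
\prod_k(s_1^2-\xi_k^2)\,J(s)=(a+s_1)(b+s_1)\prod_{j>1}(s_1+s_j)\,J(s+e_1).
$$
The function $M^{a,b}_\xi$ satisfies the same recurrence. So $J/M^{a,b}_\xi$ is $1$-periodic in $s_1$. We compute its limit as $p=s_1\to+\infty$, with $s'$ fixed.

Put
$$
\Pi_p=\prod_{j>1}\Gamma(p-s_j)\sim\Gamma(p)^{n-1}p^{-\underline{s'}},
$$
and define $\chi_p$ by $\Phi_s(z)=\Pi_p\,e^{-pz_1}\Phi_{s'}(z')\chi_p(z)$. For $n=1$ we have $\chi_p=1$. For $n\ge2$ the definitions give
$$
\Lambda_{-p}(z,y)=e^{-pz_1}\exp(-e^{z_1-y_1})\,Q_p(y,z'). \tag{21}
$$
By (F2), this implies $0\le\chi_p\le1$.

Substitute $e^{y_j}=p\tau_je^{z_{j+1}}$ in $\Phi_s=\Lambda_{-p}\Phi_{s'}$. This gives
$$
\Phi_s(z)=\Gamma(p)^{n-1}p^{-\underline{s'}}e^{-pz_1}\;\mathbb E\Big[\exp\Big(-\sum_{j<n}\frac{e^{z_j-z_{j+1}}}{p\tau_j}\Big)\Phi_{s'}(z'+\log\tau)\Big],
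$$
where the $p\tau_j$ are independent gamma variables of shape $p$. As $p\to\infty$, each $\tau_j$ tends to $1$ in probability, and its moment of any fixed real order stays bounded. Since $\Phi_{s'}$ is continuous and exponentially bounded, $\chi_p\to1$ locally uniformly.

Now substitute $z_1=t/p$:
$$
\frac{p^cJ(s)}{\Pi_p}=\frac1{\Gamma(c)}\int_0^\infty\!\!\int e^{-t}\big[p(1-e^{-t/p})\big]^{c-1}(\chi_pF)(t/p,z')\,\Phi_{s'}(z')\,dz'\,dt .
$$
For $p\ge1$ the bracket lies between $t/(1+t)$ and $t$. By (4), Lemma 1(c) and $\omega(z')\le\omega(z)$, we have $|F(z)|\Phi_{s'}(z')\le Ce^{Cz_1-\|z'\|}$ when $s'$ is large. Dominated convergence gives $p^cJ(s)/\Pi_p\to J_0(s')$.

On the other hand, since $\Gamma(p+y)\sim\Gamma(p)p^y$,
$$
\frac{M^{a,b}_\xi(s)}{M^{a,b}_\xi(s')}=\frac{\prod_{k=1}^n\Gamma(p\pm\xi_k)}{\Gamma(p+a)\Gamma(p+b)\prod_{j>1}\Gamma(p+s_j)}\sim\Pi_p\,p^{-c}.
$$
By periodicity, $J(s)/M^{a,b}_\xi(s)=J_0(s')/M^{a,b}_\xi(s')$. The left side is symmetric in $s$ and the right side does not depend on $s_1$. So both sides are constant. ∎

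**Step 1: the Morse chain.** We use induction on $n$, starting from the trivial case $n=0$. Fix $\kappa>\kappa(\xi)$. By Lemma 1(b), formula (5) defines an element of $\mathcal S_\kappa(X)$. It is holomorphic in the parameters, with locally uniform bounds. It therefore suffices to prove the eigenvalue equations and (7) when $\operatorname{Re}(b+\xi_1)>0$ and $s$ is real and large.

Put $a=\xi_1$ and $F=K_a^-\Psi^b_{\xi'}$. By (18) and the induction hypothesis, $F$ is a joint eigenfunction of $\mathcal H^I$ with parameter $\xi$.

Applying (18) to $C_c^\infty(X)$ and using the symmetry of $\mathcal H^M$ gives the kernel identity
$$
\mathcal H^M_x(u)K_a(z,x)=\mathcal H^I_z(u)K_a(z,x).
$$
Since $K_a(\cdot,x)$ lies in every $\mathcal S_{\kappa'}(Y)$, Lemma 3 lets us move $\mathcal H^I$ onto $F$ in (5). Hence $\Psi^b_\xi$ is a joint eigenfunction.

For $n\ge 2$, (21) gives $K_a^-((0,z'),y)=E(y)^{-1}Q_{-a}(y,z')$. By (F2) and the induction hypothesis,
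$$
J_0(s')=\prod_{j>1}\Gamma(s_j-a)\,M^b_{\xi'}(s')=M^{a,b}_\xi(s').
$$
For $n=1$ both sides equal $1$. So $\gamma=1$ in Lemma 6. By (20),
$$
\int_X\Psi^b_\xi f_s\,dx=\int_YF\cdot K_af_s\,d\nu_{a+b}=\prod_j\Gamma(a+s_j)\,M^{a,b}_\xi(s)=M^b_\xi(s).
$$
Here and in the next step, Fubini's theorem is justified by $|K_a|=K_{\operatorname{Re}a}$, $|K^-_a|=K^-_{\operatorname{Re}a}$, (F2) and Lemma 1.

**Step 2: the Inozemtsev chain.** Let $\operatorname{Re}a>\kappa(\xi)$ and $\operatorname{Re}(a+b)>0$. By Lemma 1(b) and (18), the function $F=K_a\Psi^b_\xi$ is a joint eigenfunction. It lies in $\mathcal S_\kappa(Y)$ for every $\kappa>\kappa(\xi)$, since these spaces increase with $\kappa$.

The definitions give $K_a((0,z'),x)=E(x)^{-1}\Lambda_{-a}(x,z')$. Therefore, by Step 1,
$$
J_0(s')=\int_X\Psi^b_\xi f_{(a,s')}\,dx=M^b_\xi(a,s')=\frac{\prod_k\Gamma(a\pm\xi_k)}{\Gamma(a+b)}\,M^{a,b}_\xi(s').
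$$
Lemma 6 now gives the second formula in (7).

**Step 3: continuation.** In the range of Step 2, with $c=a+b$, we claim that
$$
F^{a,b}_\xi=\Big(B(a)+\frac{1-e^{-z_1}}{c}A(a)\Big)F^{a+1,b}_\xi. \tag{22}
$$
The right side equals $\rho_c^{-1}A(a)\big[\rho_{c+1}F^{a+1,b}_\xi\big]$. Pair it with $h_s$ and integrate by parts. There is no boundary term, because $\rho_{c+1}(0)=0$. By (15) and (19), the result is
$$
\prod_j(a+s_j)\,M^{a+1,b}_\xi(s)=M^{a,b}_\xi(s).
$$
So (22) follows from Lemma 2(b), applied to the difference of the two sides multiplied by $\rho_c\mathbf 1_Y$.

The operator in (22) preserves $\mathcal S_\kappa(Y)$. Iterating (22) therefore extends $F^{a,b}_\xi$ to all parameters with $\operatorname{Re}c>0$, with locally uniform bounds. The eigenvalue equations and (7) persist by analytic continuation.

**Step 4: uniqueness and symmetry.** On $Y$, Lemma 6 and Lemma 2(b) show that every joint eigenfunction in $\mathcal S_\kappa(Y)$ equals $\gamma F^{a,b}_\xi$.

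Let $\Psi\in\mathcal S_\kappa(X)$ be a joint eigenfunction, and take $a$ real and large. By (18) and uniqueness on $Y$, we have $K_a\Psi=\gamma K_a\Psi^b_\xi$ for some $\gamma$. Lemma 2(a) gives $\Psi=\gamma\Psi^b_\xi$.

The right sides of (7) have the stated symmetries. By Lemma 2(b), so do the eigenfunctions. ∎

## 7. Proof of Theorem 2

Write $(g_s,M_\xi)=(f_s,M^b_\xi)$ in the Morse case and $(g_s,M_\xi)=(h_s,M^{a,b}_\xi)$ in the Inozemtsev case. Put $b_-=\max(0,-\operatorname{Re}b)$, so that $\kappa(\xi)\le b_-$ on $\Sigma^n$. Fix $\sigma_0>b_-$ and let
$$
\mathcal D=\operatorname{span}\{g_s:\ s\in(\sigma_0,\infty)^n\}.
$$
For such $s$, the function $\xi\mapsto M_\xi(s)$ is positive and symmetric on $\Sigma^n$.

**Lemma 7.** *For $s,t\in(\sigma_0,\infty)^n$,*
$$
\int_\Omega g_sg_t\,d\nu=\int_{\Sigma^n}M_\xi(s)M_\xi(t)\,d\mu(\xi). \tag{23}
$$

*Proof.* **The left side.** In the Morse case it equals $\prod_{j,k}\Gamma(s_j+t_k)$, by (F3).

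Put $\tau=\underline s+\underline t$. By homogeneity, $\int\Phi_s\Phi_t\,dz'=Ie^{-\tau z_1}$ for a constant $I$, and (F3) says that $I\,\Gamma(\tau)=\prod\Gamma(s_j+t_k)$. Euler's beta integral then gives the left side in the Inozemtsev case:
$$
\int_Yh_sh_t\,d\nu_{a+b}=\frac{\prod_{j,k}\Gamma(s_j+t_k)}{\Gamma(\underline s+\underline t+a+b)} .
$$

**The case $\operatorname{Re}b>0$.** There are no atoms. After multiplication by the denominators of $M_\xi(s)$ and $M_\xi(t)$ and by $C_0^{-1}$, identity (23) is exactly (F5). The parameters are $(s,t,b)$ in the Morse case and $(s,t,a,b)$ in the Inozemtsev case.

**The case $b\le0$.** We continue (F5) in $b$, with its other parameters $\alpha_l$ fixed. These are real, and their minimum $\sigma$ exceeds $-b$ at the target value of $b$.

By (9), the left side of (F5) is a fixed polynomial in finitely many integrals of the form
$$
I_G(b)=\frac1{4\pi i}\int_{i\mathbb R}G(\xi)W_b(\xi)\,d\xi,\qquad W_b(\xi)=\frac{\Gamma(b\pm\xi)}{\Gamma(\pm2\xi)} .
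$$
Here $G(\xi)=\xi^{2m}\sin^{2j}(\pi\xi)\prod_l\Gamma(\alpha_l\pm\xi)$ with $m,j\le n-1$. Each $G$ is even and holomorphic in $|\operatorname{Re}\xi|<\sigma$. By Stirling's formula, $GW_b=O(|\xi|^Ce^{-\pi|\xi|})$ at infinity in this strip, locally uniformly in $b$.

For $\operatorname{Im}b>0$ and $\operatorname{Re}b>-\sigma$, deform the contour within the strip so that $b+\mathbb N_0$ lies to its right and $-b-\mathbb N_0$ to its left. These two sequences lie in opposite half-planes and do not collide. This continues $I_G$ holomorphically. The right side of (F5) is holomorphic for $\operatorname{Re}b>-\sigma$, so the identity persists.

If $\operatorname{Re}b\notin-\mathbb N_0$, move the contour back to $i\mathbb R$. The poles at $\pm\eta_k$ contribute equally, so
$$
I_G(b)=\frac1{2\pi}\int_0^\infty(GW_b)(i\lambda)\,d\lambda+\sum_{\operatorname{Re}\eta_k>0}G(\eta_k)\operatorname*{Res}_{\xi=\eta_k}W_b .
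$$
The residues are
$$
\operatorname*{Res}_{\xi=\eta_k}W_b=\frac{(-1)^k\,\Gamma(-2\eta_k-k)}{k!\,\Gamma(\pm2\eta_k)}=\frac{2\eta_k}{k!\,\Gamma(2\eta_k+k+1)} .
$$
The last expression is entire in $b$. Letting $\operatorname{Im}b\downarrow0$ produces the measure (8). This proves (23) for real $b\notin-\mathbb N_0$.

For $b_0\in-\mathbb N_0$, let $b\downarrow b_0$. The atoms and their masses converge to those for $b_0$. Near $\lambda=0$ we have $W_b(i\lambda)=O\big(\lambda^2/((b-b_0)^2+\lambda^2)\big)$, which is uniformly bounded. So dominated convergence applies. ∎

**Isometry.** Let $L^2_*=L^2(\Omega,e^{2\sigma_0\|x\|}d\nu)$. By Lemma 1, $\mathcal D\subset L^2_*$. By Lemma 2(b), only $0$ is orthogonal to $\mathcal D$ in $L^2_*$. Thus $\mathcal D$ is dense in $L^2_*$, and hence in $L^2(\nu)$.

By (7), $\int g_s\psi_\xi\,d\nu=M_\xi(s)$. By Lemma 7, the integral transform on $\mathcal D$ therefore extends to an isometry
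$$
U:L^2(\Omega,\nu)\to L^2_{\rm sym}(\Sigma^n,\mu).
$$
For each $\xi\in\Sigma^n$, the functional $\phi\mapsto\int\phi\,\psi_\xi\,d\nu$ is continuous on $L^2_*$, because $\kappa(\xi)<\sigma_0$. Approximating from $\mathcal D$ in $L^2_*$ shows that $U$ is given by this integral on all of $L^2_*$, and in particular on $C_c^\infty(\Omega)$.

**Surjectivity.** Choose $s^0\in(\sigma_0,\infty)^n$ with entries distinct modulo $\mathbb Z$. Let $\mathcal V$ be the span of the functions $M_\xi(s)$ with $s\in s^0+\mathbb N_0^n$. For such $s$, and with $e_j$ the $j$-th unit vector,
$$
M_\xi(s+e_j)=c_j(s)\prod_k(s_j^2-\xi_k^2)\,M_\xi(s),\qquad c_j(s)\ne0,
$$
where $c_j(s)$ does not depend on $\xi$.

The $n$ numbers $s_j^2$ are distinct. By Lagrange interpolation, each $\mathsf e_k$ is a linear combination of $1$ and the $n$ products in the last display. So $\mathcal V$ is invariant under multiplication by every $\mathsf e_k$, and
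$$
U\mathcal D\supset M_\xi(s^0)\cdot\mathbb C[\mathsf e_1,\dots,\mathsf e_n]. \tag{24}
$$

Let $p$ be a real polynomial and put $\tilde p=p(\mathsf e_1,\dots,\mathsf e_n)$. By the Stirling bound in Lemma 7, the function $e^{\|\xi\|}$ is integrable for the symmetric measure $(1+\tilde p^2)M_\xi(s^0)^2\,d\mu$.

Use the coordinates $t_j=(b_-^2-\xi_j^2)^{1/2}\ge0$ and extend this measure evenly to $\mathbb R^n$. Polynomials are dense in $L^2$ of any finite measure with an exponential moment. Averaging over signed permutations of $t$, we find that $\mathbb C[\mathsf e_1,\dots,\mathsf e_n]$ is dense among the symmetric functions on $\Sigma^n$. By (24),
$$
U\mathcal D\ \text{ is dense in }\ L^2_{\rm sym}\big(\Sigma^n,(1+\tilde p^2)\mu\big). \tag{25}
$$
Taking $p=0$ shows that $U$ is onto.

**Self-adjointness.** By Lemma 3 and Theorem 1, $UH_k\phi=\mathsf e_k\,U\phi$ for $\phi\in C_c^\infty(\Omega)$. Since $U$ is injective, the $H_k$ commute. Moreover, the operator $\mathsf T=p(H_1,\dots,H_n)$ on $C_c^\infty(\Omega)$ is a restriction of the self-adjoint operator $U^{-1}\tilde p\,U$.

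Each $g_s\in\mathcal D$ lies in $\mathcal S_{-\sigma_0}$. Its cutoffs $\chi(x/k)g_s$ satisfy the bounds (4) uniformly in $k$. By Lemma 1(a) and dominated convergence, they converge to $g_s$ in the graph norm. So $\mathcal D$ lies in the domain of the closure $\overline{\mathsf T}$.

By (25), $\mathcal D$ is a core for $U^{-1}\tilde p\,U$. Hence $\overline{\mathsf T}=U^{-1}\tilde p\,U$. ∎
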